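# Long CPMG tails in dipolar solids: a lower bound on their lifetime

Claude

*Autonomous unpublished manuscript*

## Abstract

In dilute dipolar solids, two of the four standard Carr-Purcell-Meiboom-Gill (CPMG) sequences give echoes that outlive the Hahn echo by orders of magnitude. We prove a lower bound on the lifetime of these tails for the many-spin dynamics of a solid with a wide, site-to-site inhomogeneous line. Let the pulses be $2\tau$ apart and miss $\pi$ by $\varepsilon$, and let $J$ be the dipolar coupling at the mean spin spacing. The signal at time $t$ is then at least $1-\varepsilon^2/2-C(J^3\tau^2t/\varepsilon^2)^{1/4}$, with $C$ independent of sample size and dilution. For short spacings the height of the tail approaches $\cos(\varepsilon/2)$, while the averaged echoes of the other two sequences vanish. The tail is nearly transverse magnetization, and it does not require tilting angles that differ from site to site.

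## I. INTRODUCTION

The use of nuclear spins in solids as quantum memories depends on how long their signals survive the dipolar interaction. Ideal $\pi$ pulses do not refocus this interaction, so a train of them should give the Hahn echo decay time $T_{2HE}$. Experiments on $^{29}$Si, C$_{60}$ and Y$_2$O$_3$ show otherwise.[1–4] After a $(\pi/2)_X$ pulse, they repeat the block $\tau-\pi-\tau-echo$ with the pulse phases

$$
\begin{aligned}
CP1&: X,X,\dots & CP2&: X,-X,\dots\\
CPMG1&: Y,Y,\dots & CPMG2&: Y,-Y,\dots
\end{aligned}\tag{1}
$$

Only $CPMG1$ and $CP2$ develop long tails.

In C$_{60}$, where $T_{2HE}=15$ ms, Franzoni, Levstein, Raya and Hirschinger[4] measured tails of up to seconds, which shorten as $\tau$ grows. They attributed them to polarization stored along $z$ and recalled as stimulated echoes. Their explanation has two requirements:

1. the pulses tilt different spins by different angles;
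2. flip-flops are ineffective.

Li et al.[3] stressed instead the evolution during the pulses. Ridge, O'Donnell and Walls[5] used average Hamiltonians to describe the tail as a spin-locked quasiequilibrium. Hahn and Dobrovitski[6] found tails in simulations of up to 24 spins with independent offsets and a uniform pulse error. To our knowledge, no published work establishes a lifetime for this model in a macroscopic sample.

The standard prethermalization theorems[7,8] do not supply one. They need absolutely summable couplings, which excludes $1/r^3$ in three dimensions. They also protect only an effective energy. In a wide line the lowest-order locking field has a random sign, so that this energy has no overlap with the magnetization.

In this work we prove, for the model of Ref. [6] with a wide line, that the tail persists at least for a time of order

$$
t_*=\frac{\varepsilon^2}{J^3\tau^2}\sim T_{2HE}\left(\frac{\varepsilon\,T_{2HE}}{\tau}\right)^2 .\tag{2}
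$$

The gain over $T_{2HE}$ is the square of the golden rule estimate. We truncate no average Hamiltonian and assume no spin temperature. If $|\varepsilon|/\tau$ is read as a disorder width, $1/t_*$ has the form of the relaxation rate that Burin and Kagan[9] estimated heuristically for undriven glasses.

## II. THEORETICAL METHODS AND RESULTS

Each site of a finite lattice carries a spin 1/2, independently, with probability $c$. Between pulses,

$$
H=\sum_i h_iI_i^z+\sum_{i<j}d_{ij}\left(2I_i^zI_j^z-I_i^xI_j^x-I_i^yI_j^y\right).\tag{3}
$$

We assume that the $k$th largest $|d_{ij}|$ from any lattice site to the others is at most $J_0/k$. This holds for $1/r^3$ couplings in three dimensions. We set $J=cJ_0$, which is the scale of $1/T_{2HE}$ in a dilute solid.[6]

The pulses are instantaneous, with angle $\pi+\varepsilon$ and $0<|\varepsilon|\le1$. The offsets are $h_i=W\xi_i$, where the $\xi_i$ are independent and have a common probability density.

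Let $U_n$ be the propagator up to the $n$th echo, at $t=2n\tau$, and let $M_y=\sum_iI_i^y$. The high-temperature signal for a wide line is

$$
S(n)=\lim_{W\to\infty}\frac{\langle \mathrm{tr}\,M_yU_nM_yU_n^\dagger\rangle}{\langle \mathrm{tr}\,M_y^2\rangle}.
$$

Here tr is the normalized trace, and $\langle\cdot\rangle$ averages over offsets and occupations. For $CP1$ and $CP2$ we remove the trivial sign $(-1)^n$. Throughout, $C$ denotes absolute constants that may change from line to line.

**Theorem.** *For $CPMG1$ and $CP2$, every echo satisfies*

$$
S(n)\ge 1-\varepsilon^2/2-C\,(t/t_*)^{1/4}.\tag{4}
$$

*Let $\bar S$ be the mean of $m$ successive echoes of equal parity, the last one at time $t$, and let $\Delta=[(J\tau+1/m)/|\varepsilon|]^{1/2}$. Then, for every $t$,*

$$
|\bar S-\cos(\varepsilon/2)|\le C\left[(t/t_*)^{1/4}+\Delta\right]\qquad(CPMG1,\ CP2),\tag{5}
$$

$$
|\bar S|\le C\Delta\qquad(CP1,\ CPMG2).\tag{6}
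$$

We write $\|X\|$ for the operator norm, $\|X\|_q=(\mathrm{tr}|X|^q)^{1/q}$, and $\mathrm{Im}\,X=(X-X^\dagger)/2i$. We use Hölder's inequality and the following result of Montanaro and Osborne.[10] If a Hermitian $X$ is a combination of Pauli products on at most $k$ spins each, then

$$
\|X\|_q\le(q-1)^{k/2}\|X\|_2\qquad(q\ge2).\tag{7}
$$

For non-Hermitian $X$ the same holds with an extra factor 2.

Subsection A reduces the signal to one spin, B bounds the flips of that spin, and C and D complete the proof.

### A. Reduction to one spin

As $W\to\infty$ in a fixed sample, the flip-flop terms oscillate at diverging frequencies $h_i-h_j$ and drop out of the propagator. This leaves the coupling $H_I=\sum_{i<j}2d_{ij}I_i^zI_j^z$. By the Riemann-Lebesgue lemma, the phases $\varphi_i=h_i\tau$ become independent and uniform modulo $2\pi$.

Adding a common angle $\alpha$ to all $\varphi_i$ leaves their distribution unchanged. It is equivalent to shifting the phase of the $k$th pulse by $-(2k-1)\alpha$ and rotating the final state by $2n\alpha$ about $z$. Taking $\alpha=\pm\pi/2$ gives $S_{CP2}=S_{CPMG1}$ and $S_{CPMG2}=S_{CP1}$. Up to its sign, the $CP1$ signal is that of $M_x$ under $Y$ pulses. We therefore need only $Y$ pulses.

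One period is then $U=e^{-i\tau H_I}(\otimes_iR_i)\,e^{-i\tau H_I}$, with

$$
R=e^{-i\varphi\sigma^z/2}e^{-i(\pi+\varepsilon)\sigma^y/2}e^{-i\varphi\sigma^z/2}=e^{-i\theta\sigma^\parallel/2}.
$$

Multiplying out gives $\sigma^\parallel=\sigma^y\cos\chi+\sigma^z\sin\chi$, where

$$
\theta=\pi+2\arcsin\!\left(\sin\tfrac{\varepsilon}{2}\cos\varphi\right),\qquad \tan\chi=-\tan\tfrac{\varepsilon}{2}\sin\varphi .\tag{8}
$$

The shift $\varphi_i\to\varphi_i+\pi$ sends $U$ to $-\sigma_i^zU\sigma_i^z$. It reverses every transverse correlation between spin $i$ and another spin, so these correlations average to zero. Thus *the signal equals the mean autocorrelation of a single spin*. We call this spin 0 and condition on its site being occupied.

We now measure time $s$ in periods. Let $u(s)$ be the propagator of an uncoupled spin, and let $P(0)$ be the rotation about $x$ with $P(0)\sigma^zP(0)^{-1}=\sigma^\parallel$. Then

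$$
P(s)=u(s)P(0)e^{i\theta s\sigma^z/2}
$$

is periodic. In the *locked frame* $\otimes_jP_j(s)$, the Hamiltonian is exactly

$$
\mathcal H=H_Z+V,\qquad H_Z=\tfrac12\sum_j\theta_j\sigma_j^z,\qquad V=V_0+\sum_{1\le j<k}V_{jk}(s),\tag{9}
$$

$$
V_0=\sum_{a,b}O_{ab}(s;\theta_0)\,\sigma_0^a\,\Phi^b(s),\qquad \Phi^b=\sum_{j\ge1}\Phi_j^b .
$$

The $V_{jk}$ are Hermitian and bilinear, each $\Phi_j^b$ is a traceless Hermitian operator on spin $j$, and $O$ is the rotation matrix of $P_0$. All are periodic and piecewise continuous. With $g_{jk}=2\tau|d_{jk}|$, we have $\|V_{jk}\|_2\le g_{jk}$ and $\|\Phi^b_j\|\le g_{0j}$. This form and these bounds also hold when the flip-flop terms are kept.

### B. Flip probability in the locked frame

Write $\theta=\theta_0$, $g_j=g_{0j}$, $G_j^2=\sum_kg_{jk}^2$ and $\gamma_j^2=G_0^2+G_j^2$. Let $\Pi=(1+\sigma_0^z)/2$, of rank $D$, and let arrows label blocks with respect to $\Pi$. If $\mathcal U$ is the propagator of Eq. (9) over $n$ periods, spin 0 has flipped with probability $p(\theta)=2\|\mathcal U_{\downarrow\uparrow}\|_2^2$.

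**Lemma.** *Let $\theta_c$ be real and $0<r\le1$. Suppose that on $|\theta-\theta_c|<2r$ the matrix $O(s;\theta)$ is analytic, bounded by an absolute constant, and real for real $\theta$. Then, for any values of the other $\theta_j$,*

$$
\int_{\theta_c-r/2}^{\theta_c+r/2}p\,d\theta\le CK,\qquad K=\sum_j\min\left\{ng_j^2,\ (ng_j^2\gamma_j^2)^{1/3}\right\}.\tag{10}
$$

A weakly coupled neighbor thus contributes its golden rule term. A strongly coupled one contributes only a window of resonant values of $\theta$.

To prove this, we remove the strong couplings by a Schrieffer-Wolff rotation[11] and apply the maximum principle to a determinant at complex $\theta$. This use of subharmonicity is in the spirit of Herman's method[12] and of the nonlinear Plancherel identity.[13] Below, $|\theta-\theta_c|\le r$, $y=\mathrm{Im}\,\theta\ge0$, and all estimates are uniform in $s$.

*Step 1. Near and far spins.* Call $j$ near if $ng_j^2>\gamma_j$, and far otherwise. Put $g_f^2=\sum_{\rm far}g_j^2$, so that $ng_f^2\le K$. For near spins define

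$$
\eta_j=L(ng_j^2\gamma_j^2)^{1/3}\ge L\gamma_j ,
$$

where the absolute constant $L$ is fixed in Step 2. Then $\sum\eta_j\le LK$ and $\sum_{\rm near}g_j\le K$. We may assume $K\le\delta r$ for a small absolute $\delta$, since otherwise Eq. (10) follows from $p\le1$.

Clip the eigenvalues of the far part of each $\Phi^b$ to $[-\delta r,\delta r]$. An eigenvalue $x$ moves by at most $x^2/\delta r$. By Eq. (7), $V$ changes by at most $Cg_f^2/r$ in $\|\cdot\|_2$. By Duhamel's formula, $p$ changes by at most $CK/r$. It is therefore enough to treat the clipped model.

Clipping increases no norm $\|\cdot\|_q$, and now $\|\Phi^b\|\le2\delta r$. Cauchy's estimate gives $|\mathrm{Im}\,O_{ab}|\le Cy/r$. For small enough $\delta$,

$$
\|V_0\|\le r/20,\qquad\|\mathrm{Im}\,V_0\|\le y/4,\qquad 3\sum\eta_j\le r/4.\tag{11}
$$

Split $V=V_d+V_1+V_f$, where $V_d$ commutes with $\Pi$, and $V_1$ and $V_f$ are the near and far terms that flip spin 0. Then

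$$
\|V_f\|_2\le Cg_f,\qquad \|\mathrm{Im}\,V_f\|_2\le Cg_f\,y/r .\tag{12}
$$

By Eq. (7), $V_0$ and $V_1$ have $\|\cdot\|_8$ at most $CG_0$, and their imaginary parts have $\|\cdot\|_8$ at most $CG_0y/r$.

For $X=\sum_jX_j$ with $X_j$ bilinear in spins 0 and $j$, set $\|X\|_\gamma^2=\sum_j\gamma_j^2\|X_j\|_2^2$. Note that $G_0\|X\|_2\le\|X\|_\gamma$. We claim that

$$
\|[V,X]\|_4+\|[V_1,X]\|_4\le C\|X\|_\gamma .\tag{13}
$$

For $V_0$ and $V_1$ this follows from Hölder's inequality and Eq. (7). The rest of the commutator is $\sum_{j<k}[V_{jk},X_j+X_k]$. Each term consists of Pauli products on exactly the spins $0,j,k$, so the terms are orthogonal. Their squared norms add to at most $C\sum_jG_j^2\|X_j\|_2^2$, and Eq. (7) gives the claim.

*Step 2. Removal of the near flips.* Let $\alpha=(j,\mu)$, with $j$ near and $\mu=1,-1,0$. Let $T_\alpha$ be $\sigma_0^+\sigma_j^+$, $\sigma_0^+\sigma_j^-$ or $\sigma_0^+\sigma_j^z$, respectively. The index $\alpha$ inherits $g_j$, $\gamma_j$ and $\eta_j$. We have $[H_Z,T_\alpha]=\omega_\alpha T_\alpha$ with $\omega_\alpha=\theta+\mu\theta_j$.

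For real $\theta$, $V_1=\sum_\alpha c_\alpha(s)T_\alpha+\mathrm{h.c.}$, with $|c_\alpha|\le Cg_\alpha$. Define

$$
A=\sum_\alpha a_\alpha T_\alpha+\mathrm{h.c.},\qquad a_\alpha(s)=-\frac{\int_0^1e^{-i\omega_\alpha v}c_\alpha(s-v)\,dv}{1-e^{-i\omega_\alpha}},
$$

and continue analytically, so that $A(\bar\theta)=A(\theta)^\dagger$. This operator is periodic and solves $\dot A+i[H_Z,A]=-V_1$.

Let $x_\alpha$ be the real zero of the denominator closest to $\theta_c$, and put $\rho_\alpha=|\theta-x_\alpha|$. The function $(\theta-x_\alpha)a_\alpha$ is analytic and bounded by $Cg_\alpha$ on the disc of radius $2r$. Hence

$$
|a_\alpha|\le\frac{Cg_\alpha}{\rho_\alpha},\qquad |a_\alpha(\theta)-a_\alpha(\bar\theta)|\le Cg_\alpha y\left(\frac1{\rho_\alpha^2}+\frac1{r\rho_\alpha}\right).\tag{14}
$$

We restrict $\theta$ to the nonresonant region

$$
Q(\theta):=\sum_\alpha\eta_\alpha^2/\rho_\alpha^2\le1 .
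$$

Since $\eta_\alpha\ge LG_0$, we have $\sum_\alpha g_\alpha^2/\eta_\alpha^2\le3/L^2$. The Cauchy-Schwarz inequality gives $\|A\|\le CQ^{1/2}/L$, and we fix $L$ so that $\|A\|\le Q^{1/2}/10$. Since $\rho_\alpha\ge\eta_\alpha\ge L\gamma_\alpha$, we also have $\|A\|_\gamma\le CG_0$.

The state $e^{-iA}\psi$ evolves with the Hamiltonian

$$
\tilde H=H_Z+e^{-iA}Ve^{iA}-\int_0^1e^{-ivA}V_1e^{ivA}dv=H_Z+V_d+B,
$$

$$
B=V_f+E,\qquad E=i\int_0^1e^{-ivA}\,[V-(1-v)V_1,A]\,e^{ivA}dv .
$$

By Eq. (13), $\|E\|_2\le C\|A\|_\gamma$. Using $n\gamma_\alpha^2g_\alpha^2=(\eta_\alpha/L)^3$ and Eq. (12), we find

$$
n\|B\|_2^2\le CK+C\sum_\alpha\eta_\alpha^3/\rho_\alpha^2\le CK.\tag{15}
$$

To estimate $\mathrm{Im}\,E=[E(\theta)-E(\bar\theta)]/2i$, replace $\theta$ by $\bar\theta$ in one factor at a time. In $\|\cdot\|_2$, the changes are bounded as follows:

- in an exponential, by $C\|A-A^\dagger\|_4\|A\|_\gamma\le C\|A-A^\dagger\|_\gamma$;
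- in the $A$ inside the commutator, by $C\|A-A^\dagger\|_\gamma$;
- in $V$ or $V_1$, by $C(y/r)G_0\|A\|_2\le C(y/r)\|A\|_\gamma$.

Equations (12) and (14) now give

$$
\frac ny\|\mathrm{Im}\,B\|_2^2\le\frac{CK}r+C\sum_\alpha\eta_\alpha^3\,y\left(\frac1{\rho_\alpha^4}+\frac1{r^2\rho_\alpha^2}\right)\le C\left(\frac Kr+Q\right),\tag{16}
$$

because $y\eta_\alpha\le\min(\rho_\alpha^2,r^2)$.

*Step 3. Upper bounds on a determinant.* Let $\tilde{\mathcal U}$ be the propagator of $\tilde H$ over $n$ periods, and define

$$
f(\theta)=\frac1D\log|\det\tilde{\mathcal U}_{\uparrow\uparrow}|-2\int_0^n\mathrm{Im}\,\mathrm{tr}(\Pi\tilde H)\,ds .
$$

The determinant and the trace are analytic in $\theta$, so $f$ is subharmonic.

For real $\theta$, the evolution is unitary and the integral vanishes. From $\log(1-x)\le-x$ we get $f\le-\|\tilde{\mathcal U}_{\downarrow\uparrow}\|_2^2$. Since $\|\tilde{\mathcal U}-\mathcal U\|\le2\|A\|$,

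$$
f\le-p/4+Q\qquad(y=0).\tag{17}
$$

For $y>0$, the determinant is a matrix element of the $D$th exterior power of $\tilde{\mathcal U}$. The logarithm of the norm of this power grows no faster than the sum of the $D$ largest eigenvalues of $\mathrm{Im}\,\tilde H$. Therefore

$$
f\le2\int_0^n\max_{\Pi'}\mathrm{tr}\left[(\Pi'-\Pi)\,\mathrm{Im}\,\tilde H\right]ds,
$$

where $\Pi'$ runs over orthogonal projectors of rank $D$.

The operator $N=\mathrm{Im}(H_Z+V_d)$ is block diagonal. By Eq. (11),

$$
N_{\uparrow\uparrow}\ge y/4,\qquad N_{\downarrow\downarrow}\le-y/4 .\tag{18}
$$

Put $x=\|\Pi'-\Pi\|_2$. The upper and lower diagonal blocks of $\Pi'-\Pi$ are negative and positive semidefinite, with normalized traces $\mp x^2/2$. The trace being maximized is thus at most

$$
-yx^2/4+x\|\mathrm{Im}\,B\|_2\le\|\mathrm{Im}\,B\|_2^2/y .
$$

By Eq. (16),

$$
f\le C(K/r+Q)\qquad(y>0).\tag{19}
$$

*Step 4. A lower bound at one point.* Take $\theta_*=\theta_c+ir/2$. By Eq. (11), $Q\le1/4$ and $\|V_0\|\le y/10$ there. Under $\mathcal H$,

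$$
\partial_s\|\psi_\uparrow\|\ge\tfrac y2\|\psi_\uparrow\|-\tfrac y{10}\|\psi\|,\qquad
\partial_s\|\psi_\downarrow\|\le-\tfrac y2\|\psi_\downarrow\|+\tfrac y{10}\|\psi\| .
$$

Hence the cone $\|\psi_\downarrow\|\le\|\psi_\uparrow\|/2$ is invariant. Since $\|A\|\le1/10$, the operator $e^{iA}$ maps the range of $\Pi$ into this cone, and $e^{-iA}$ maps the cone into $\|\psi_\downarrow\|\le\|\psi_\uparrow\|$.

It follows that $\tilde{\mathcal U}_{\uparrow\uparrow}$ is invertible at all intermediate times, and that $Z=\tilde{\mathcal U}_{\downarrow\uparrow}\tilde{\mathcal U}_{\uparrow\uparrow}^{-1}$ has $\|Z\|\le1$. This matrix obeys

$$
i\dot Z=\tilde H_{\downarrow\uparrow}+\tilde H_{\downarrow\downarrow}Z-Z\tilde H_{\uparrow\uparrow}-Z\tilde H_{\uparrow\downarrow}Z,\qquad Z(0)=0 .
$$

Let $b=\sup_s\|B\|_2$. By Eq. (18), $\partial_s\|Z\|_2\le-(y/2)\|Z\|_2+4b$, so $\|Z\|_2\le8b/y$. Differentiating the determinant in time and using Eq. (15),

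$$
f(\theta_*)=2\int_0^n\mathrm{Im}\,\mathrm{tr}(B_{\uparrow\downarrow}Z)\,ds\ge-\frac{16nb^2}y\ge-\frac{CK}r .\tag{20}
$$

*Step 5. The maximum principle.* The function

$$
w(\theta)=\sum_\alpha\frac{\eta_\alpha(y+\eta_\alpha)}{|\theta-x_\alpha+i\eta_\alpha|^2}
$$

is harmonic for $y\ge0$. It satisfies $w\ge Q/4$ wherever $Q\le1$, and $w(\theta_*)\le CK/r$.

Let $F$ be harmonic in the upper half disc of radius $r$, equal to $(1-|\theta-\theta_c|/r)\,p/4$ on the diameter and to zero on the arc. Then $0\le F\le1/4$. By scaling, the Poisson kernel at $\theta_*$ is at least $1/(Cr)$ on the middle half of the diameter. Thus

$$
F(\theta_*)\ge\frac1{Cr}\int_{\theta_c-r/2}^{\theta_c+r/2}p\,d\theta .
$$

Consider the part of the open half disc where $Q<1$. On its boundary,

$$
f+F\le C(K/r+w).
$$

On the diameter this follows from Eq. (17), and on the arc from Eq. (19). On the remaining boundary $Q=1$, so it follows from Eq. (19) and $F\le1/4\le w$. By the maximum principle the inequality holds at $\theta_*$. Equation (20) then gives $F(\theta_*)\le CK/r$, which proves the lemma. ∎

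### C. Long decay times vs. pulse spacing

We first average over the phase $\varphi$ of spin 0. Fix $\varphi_c\in(0,\pi)$, let $\theta_c=\theta(\varphi_c)$, and take $r=\kappa|\varepsilon|\sin^2\varphi_c$ with $\kappa$ a small absolute constant. Equation (8) reads

$$
\cos\varphi=\frac{\sin[(\theta-\pi)/2]}{\sin(\varepsilon/2)} .
$$

On $|\theta-\theta_c|<2r$, the right side moves by at most $C\kappa\sin^2\varphi_c$. The distance from $\cos\varphi_c$ to $\pm1$ is at least $\frac12\sin^2\varphi_c$. For small $\kappa$, therefore, $\varphi(\theta)$ is analytic on this disc and $|\varphi-\varphi_c|\le\frac14\sin\varphi_c$. It follows that $\chi$, $P_0^{\pm1}$ and $O$ are analytic and bounded, as the lemma requires.

On the real interval, $|d\theta/d\varphi|$ is comparable to $|\varepsilon|\sin\varphi_c$. For an absolute $\kappa'>0$, Eq. (10) gives

$$
\int_{|\varphi-\varphi_c|\le\kappa'\sin\varphi_c}p\,d\varphi\le\frac{CK}{|\varepsilon|\sin\varphi_c}.
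$$

Cover $[a,\pi-a]$ by such intervals, with centers whose distances from $0$ or $\pi$ form geometric progressions. Their total contribution is at most $CK/(|\varepsilon|a)$, and the two ends contribute at most $2a$. Choosing $a=(K/|\varepsilon|)^{1/2}$ yields

$$
\int_0^\pi p\,d\varphi\le C(K/|\varepsilon|)^{1/2}.\tag{21}
$$

If $a\ge1$ this is trivial. The same argument applies on every interval $[l\pi,(l+1)\pi]$.

Next we average over occupations. Put $g=2\tau J_0$ and $\bar g=cg=2\tau J$. Order the lattice sites by their coupling to spin 0, and let $\nu_k\in\{0,1\}$ be their occupations. Splitting the sum at $k=1/c$,

$$
\langle G_0^{2/3}\rangle\le c\sum_{k\le1/c}(g/k)^{2/3}+\Big(c\sum_{k>1/c}g^2/k^2\Big)^{1/3}\le5\bar g^{2/3}.\tag{22}
$$

Let $G_k'$ be the quantity $G_k$ for site $k$ without its bond to spin 0. It is independent of $\nu_k$ and obeys the same bound. Also $\gamma_k^2\le2G_0^2+G_k'^2$. With $k_0=(n\bar g)^{1/2}/c$,

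$$
K\le\sum_{k>k_0}\nu_k\frac{ng^2}{k^2}+\sum_{k\le k_0}\nu_k\Big(\frac{ng^2}{k^2}\Big)^{1/3}\left(G_k'^{2/3}+2G_0^{2/3}\right).
$$

The first sum has mean at most $2(n\bar g^3)^{1/2}$. The sum $\Sigma=\sum_{k\le k_0}\nu_k(ng^2/k^2)^{1/3}$ has mean at most $3\bar g^{1/3}(n\bar g)^{1/2}$, so the terms with $G_k'$ have mean at most $C(n\bar g^3)^{1/2}$. For the remaining term we use $\langle(G_0^{2/3}\Sigma)^{1/2}\rangle^2\le\langle G_0^{2/3}\rangle\langle\Sigma\rangle$.

Altogether $\langle K^{1/2}\rangle\le C(n\bar g^3)^{1/4}$. Since $n\bar g^3=4J^3\tau^2t$, Eq. (21) becomes

$$
\langle p\rangle\le C(t/t_*)^{1/4}.\tag{23}
$$

Return to the original frame, and let $\mathcal LX=U^\dagger XU$. For spin 0, $\|\mathcal L^n\sigma^\parallel-\sigma^\parallel\|_2^2=4p$. Write $\sigma^y=\sigma^\parallel\cos\chi-\sigma^\perp\sin\chi$, with $\sigma^\perp$ perpendicular to the locked axis. Then

$$
1-\mathrm{tr}(\sigma^y\mathcal L^n\sigma^y)=\tfrac12\|\mathcal L^n\sigma^y-\sigma^y\|_2^2\le4p+4\sin^2\chi .
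$$

From Eq. (8),

$$
\langle\cos^2\chi\rangle=\frac1\pi\int_0^\pi\frac{d\varphi}{1+\tan^2(\varepsilon/2)\sin^2\varphi}=\cos\frac\varepsilon2 .\tag{24}
$$

Hence $4\langle\sin^2\chi\rangle\le\varepsilon^2/2$, and Eq. (4) follows.

### D. Tail height and pulse phases

Let $\mathcal M=m^{-1}\sum_{l=0}^{m-1}\mathcal L^{n-2l}$. This is a normal contraction for $\|\cdot\|_2$, and $\mathcal M(\mathcal L^2-1)$ has norm at most $2/m$.

Let $\sigma^+$ now be the raising operator of spin 0 about its locked axis. Duhamel's formula in Eq. (9) gives $\|\mathcal L^2\sigma^+-e^{2i\theta}\sigma^+\|_2\le CG_0$. Consequently,

$$
|e^{2i\theta}-1|\,\|\mathcal M\sigma^+\|_2\le C(G_0+1/m).
$$

By Eq. (8), $|e^{2i\theta}-1|\ge|\varepsilon\cos\varphi|/C$. Since also $\|\mathcal M\sigma^+\|_2\le1$,

$$
\langle\|\mathcal M\sigma^+\|_2\rangle\le C\left\langle\left(\frac{G_0+1/m}{|\varepsilon\cos\varphi|}\right)^{1/2}\right\rangle\le C\Delta .\tag{25}
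$$

The last step uses Eq. (22) and the integrability of $|\cos\varphi|^{-1/2}$.

The locked axis lies in the $yz$ plane, so $\sigma^x$ and $\sigma^\perp$ are combinations of $\sigma^+$ and its adjoint. For $\sigma^x$, Eq. (25) proves Eq. (6). For $\sigma^y$,

$$
\left|\mathrm{tr}(\sigma^y\mathcal M\sigma^y)-(1-2\bar p)\cos^2\chi\right|\le2\|\mathcal M\sigma^\perp\|_2 ,
$$

where $\bar p$ is the mean of $p$ over the same echoes. Equations (23)–(25) give Eq. (5). This completes the proof of the theorem. ∎

The argument has two immediate extensions. First, it treats one spin at a time, with arbitrary pulses on the others. If each site has its own fixed error $\varepsilon_i$, Eqs. (4)–(6) hold with every $\varepsilon$-dependent term averaged over sites.

Second, Eq. (21) remains true with the flip-flop terms present. Suppose that $\xi$ has a unimodal density bounded by 1. Summing Eq. (21) over half periods gives Eq. (23) at finite $W$, with the extra factor $1+1/(W\tau)$. Each spin therefore keeps its own locked component under the full Hamiltonian (3). Once $W\tau\gtrsim1$, the wide-line limit is needed only for the symmetries of Subsection A, which equate the sequences in pairs and cancel the correlations between different spins.

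## III. CONCLUSIONS

We have proved that long tails occur in an interacting dipolar solid of any size and dilution, when its line is wide and inhomogeneous from site to site. For $J\tau\ll|\varepsilon|$, the $CPMG1$ and $CP2$ echoes persist at least for a time of order $\varepsilon^2/(J^3\tau^2)$. Their mean height is close to $\cos(\varepsilon/2)$, the steady value known for uncoupled spins.[14] The averaged $CP1$ and $CPMG2$ echoes are small at all times. This is the observed selection among the four sequences, and the growth of the bound at short $\tau$ follows the trend reported in Ref. [4].

The result also changes the explanation given there. Different tilting angles are not necessary, since one common error suffices. The long-lived component is not $z$ polarization either. By Eq. (8) it stays within $|\varepsilon|/2$ of the transverse plane, as in the spin-locking picture of Ref. [5]. What remains of the second requirement is slow spin diffusion *in the locked frame*. The offsets spread the locking frequencies over a band of width about $|\varepsilon|/\tau$, and this detunes the dipolar transitions.

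The constants have not been evaluated, so we make no numerical comparison with C$_{60}$. The lifetime bound is one-sided, and the true tail may last longer. Spin-lattice relaxation is omitted. Finally, the offsets must vary between neighboring spins. Samples whose offsets vary only between grains, as argued in Ref. [3], lie outside the theorem.
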